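\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}
\newcommand{\ET}{\mathrm{ET}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of \(\widetilde O(m^{3/2})\)-Time Sampling\\
of Directed Eulerian Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari proved that an almost uniform Eulerian tour of a digraph with \(m\) arcs
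can be generated in \(\widetilde O(m^{3/2})\) time and \(\widetilde O(m)\)
space. We give a short proof of this theorem from textbook facts.

We keep Anari's flip--repair walk on \(2\)-in/\(2\)-out graphs. Its mixing bound
now follows from a Cayley transform, a triangle inequality, and a scalar
recursion, with no entropy inequalities. Arbitrary degrees are handled by an
exact reduction: split each vertex with a deterministic gadget, sample a tour,
and reshuffle its excursions. One count of arborescences justifies this step,
in place of random switching networks and the representation theory of the
symmetric group.
\end{abstract}

\section{Introduction}

Let \(G\) be an \emph{Eulerian digraph}, meaning a strongly connected directed
multigraph in which each vertex \(v\) has equal indegree and outdegree, written
\(\deg(v)\). Loops may occur, and parallel arcs are regarded as different. A
\emph{tour} is a closed walk that uses each arc once, taken up to rotation, and
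\(\ET(G)\) is the set of tours. By the BEST theorem \cite{AB51,ST41}, a uniform
tour can be generated from a uniform arborescence \cite{KMUW96,PW98}, but the
random walks that produce the arborescence can take quadratic time on sparse
graphs. Anari \cite{Anari26} lowered the exponent to \(3/2\) with a Markov chain
on the tours themselves.

The purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[Main theorem; Anari \cite{Anari26}]\label{thm:main}
Given an Eulerian digraph \(G\) with \(m\) arcs and \(0<\eps<1\), one can
generate a random tour whose law has total variation distance at most \(\eps\)
from the uniform law on \(\ET(G)\), in worst-case time
\(O(m^{3/2}\polylog(m/\eps))\) and space \(O(m\polylog(m/\eps))\).
\end{theorem}

As in \cite{Anari26}, we combine two statements. Say that an Eulerian digraph
has \emph{degree two} if \(\deg(v)=2\) for all \(v\).

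\begin{theorem}[Degree-two sampler]\label{thm:two}
For a degree-two Eulerian digraph with \(M\) arcs, the task in
Theorem~\ref{thm:main} takes \(O(M^{3/2}\log M\,[\log^2M+\log(1/\eps)])\) time
and \(O(M)\) space.
\end{theorem}

\begin{theorem}[Exact degree reduction]\label{thm:reduction}
For every Eulerian digraph \(G\) with \(m\ge2\) arcs, there are a degree-two
Eulerian digraph \(H\) with \(M\le2m\log_2(2m)\) arcs and a randomized map
\(\ET(H)\to\ET(G)\) that sends the uniform law to the uniform law. Building
\(H\) and applying the map take \(O(M\log M)\) time and \(O(M)\) space.
\end{theorem}

\paragraph{Degree two.}
To \emph{flip} a vertex of degree two is to exchange the successors of its two
incoming arcs. Anari's \emph{flip--repair walk} flips a uniform vertex, which
breaks the tour into two circuits, and then flips a vertex chosen uniformly
among those that rejoin them. Number the vertices \(1,\dots,n\) and encode a tour
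by the set of vertices where it differs from a fixed tour. The resulting family
\(\Omega\subseteq2^{[n]}\) is known to be \emph{flat skew-determinantal}
\cite{Bouchet87,CL72}: some real skew-symmetric matrix \(A\) satisfies
\begin{equation}\label{eq:flat}
  \det(A_{S,S})=\mathbf 1[S\in\Omega]\qquad\text{for all }S\subseteq[n].
\end{equation}
We verify this by a direct determinant computation.

\paragraph{Mixing.}
The analysis of the walk uses no property of tours other than \eqref{eq:flat}.

\begin{theorem}[Flip--repair mixing]\label{thm:mixing}
Let \(\Omega\subseteq2^{[n]}\) be flat skew-determinantal and let \(0<\eps<1\).
From any initial state, the flip--repair walk on \(\Omega\) is within total
variation distance \(\eps\) of uniform at every time
\[
  t\ge n\bigl[(1+\ln n)^2+1+2\ln(1/\eps)\bigr].
\]
\end{theorem}

Following \cite{Anari26}, we expand functions in an analogue of the Fourier
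basis, built from the vector \(\psi\) of principal Pfaffians of \(A\), and bound
the Dirichlet form below by the average Fourier degree. In \cite{Anari26},
orthogonality of the basis comes from the normal form of \(A\) and compound
matrices. The bound comes from expressing each repair projection in that basis
and applying Knuth's overlapping-Pfaffian identity. We obtain both from \(n\)
operators that annihilate \(\psi\) and are linear combinations of
single-coordinate flips. The bound is then the triangle inequality in \(\R^n\).

To reach a mixing time, \cite{Anari26} goes through entropic uncertainty,
Rothaus's lemma, and the mixing theorem for log-Sobolev inequalities. We use
only that a probability density has Fourier coefficients of size at most one,
and that few coefficients have low degree. This does not reprove the log-Sobolev
inequality of \cite{Anari26}, which Theorem~\ref{thm:main} does not need.

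\paragraph{Implementation and degree reduction.}
We cut the tour into chunks of length at most about \(\sqrt M\), as
\cite{Anari26} does. One sorted list per chunk, with periodic rebuilding,
replaces the pair lists, vector aggregates, and local rebalancing used there.

The largest change is in the degree reduction. The gadget of \cite{Anari26} for
a vertex of degree \(D\) must realize all \(D!\) local permutations almost
equally often. It is a random network, analyzed through the
Diaconis--Shahshahani character estimates. Our gadget is a butterfly network with
only \(D^{D/2}\) settings, too few even to realize every permutation when
\(D\ge4\). However, it leaves the law of the successor choices at the
\emph{other} vertices exactly unchanged. That suffices, because the choice at the
replaced vertex is easy to resample given all the others.

\paragraph{Related work.}
We know of no proof of Theorem~\ref{thm:main} other than \cite{Anari26}.
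Determinant formulas related to \eqref{eq:flat} appear in
\cite{MP96,Lauri97,Jonsson02}, and we claim no novelty for
Section~\ref{sec:det}. Earlier degree-reduction gadgets for tours are in
\cite{GS12,AHLVXY23}. Networks that, like the butterfly, randomize each single
element but not the whole permutation are studied in \cite{JJL22}. For undirected
tours, a separate problem, Chen and Liu \cite{CL26} recently gave an FPRAS.

Our operators are the standard annihilation operators of a fermionic Gaussian
state \cite{Berezin66,Bravyi05}. The idea of comparing a local Hamiltonian with a
Markov chain on the squared amplitudes of its ground state appears in work of
Bravyi, Gosset, and Liu \cite{BGL22}; see also \cite{CB17}. Bounding low
frequencies by the \(L^1\) norm and high frequencies by the energy is Nash's
method \cite{Nash58}; see \cite{DSC96} for finite chains.

\paragraph{Provenance and AI assistance.}
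From \cite{Anari26} we take the overall plan, the walk, the Pfaffian vector, the
excitation basis and the bound on its entries, the statements of
Lemmas~\ref{lem:comparison} and~\ref{lem:repair}, and the use of chunks.
Identity \eqref{eq:derivative} and the invertibility of \(I-A\) also occur there,
in a side result on stochastic covering. Everything we need from that paper is
proved again below. The contributions here are the short proofs in
Section~\ref{sec:mixing}, the lighter data structure, and the exact reduction.
This paper was written by Claude, an AI model.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets notation and lists the facts we quote.
Section~\ref{sec:det} proves \eqref{eq:flat}, Section~\ref{sec:mixing} proves
Theorem~\ref{thm:mixing}, and Section~\ref{sec:data} proves
Theorem~\ref{thm:two}. Section~\ref{sec:gadget} proves
Theorems~\ref{thm:reduction} and~\ref{thm:main}.

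\section{Preliminaries}\label{sec:prelim}

\paragraph{Transition systems.}
A transition system is a permutation \(\pi\) of the arcs such that the
\emph{successor} \(\pi(e)\) starts where \(e\) ends. Its cycles are called
circuits, and tours are the systems with one circuit. Exchanging the successors
of two arcs splits their circuit if they share one, and otherwise merges their
circuits. Hierholzer's algorithm \cite{Hierholzer73} finds a tour in linear time.

An \emph{arborescence} rooted at \(r\) is a choice of one outgoing arc at each
vertex other than \(r\) that contains no directed cycle. The BEST theorem
\cite{AB51,ST41} states that, for every vertex \(r\) of an Eulerian digraph \(G\),
\[
  |\ET(G)|=\#\{\text{arborescences rooted at }r\}\cdot\prod_v(\deg(v)-1)!\,.
\]

\paragraph{The flip--repair walk and its Dirichlet form.}
Let \(\Omega\subseteq2^{[n]}\) be nonempty. The symbols \(\E\) and \(\Var\) refer
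to the uniform law on \(\Omega\). For \(Y\subseteq[n]\) put
\(\Star(Y)=\{S\in\Omega:|S\symdiff Y|=1\}\). From \(S\), the walk picks
\(i\in[n]\) uniformly and moves to a uniform member of
\(\Star(S\symdiff\{i\})\). Its transition matrix
\[
  P(S,S')=\frac1n\sum_{Y:\ S,S'\in\Star(Y)}\frac1{|\Star(Y)|}
\]
is symmetric. So one step turns a density \(f\), taken with respect to the
uniform law, into \(Pf\).

For \(f:\Omega\to\R\), let \(f_Y\) be the mean of \(f\) on \(\Star(Y)\), or \(0\)
if the star is empty, and define
\[
  \cE(f)=\frac1{n|\Omega|}\sum_Y\sum_{S\in\Star(Y)}(f(S)-f_Y)^2 .
\]
Each \(S\in\Omega\) lies in \(\Star(Y)\) for exactly \(n\) sets \(Y\), and
\(Pf(S)\) is the average of \(f_Y\) over these sets. By Jensen's inequality,
\[
  \E[(Pf)^2]\le\frac1{n|\Omega|}\sum_Y|\Star(Y)|\,f_Y^2=\E[f^2]-\cE(f).
\]
Since \(\E[Pf]=\E[f]\), this says
\begin{equation}\label{eq:decay}
  \Var(Pf)\le\Var(f)-\cE(f).
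\end{equation}

\paragraph{Pfaffians.}
Let \(\cH\) be the real exterior algebra on anticommuting generators
\(\theta_1,\dots,\theta_n\). Take the increasing monomials \(\theta_S\),
\(S\subseteq[n]\), as an orthonormal basis, and write \(h(S)\) for the
coefficient of \(\theta_S\) in \(h\). We also write \(\theta_i\) for left
multiplication by \(\theta_i\). Its transpose \(\partial_i\) moves \(\theta_i\)
to the front of a monomial and deletes it, giving zero if \(\theta_i\) is absent.
These operators satisfy
\begin{equation}\label{eq:car}
  \theta_i\theta_j=-\theta_j\theta_i,\qquad
  \partial_i\partial_j=-\partial_j\partial_i,\qquad
  \partial_i\theta_j+\theta_j\partial_i=\delta_{ij}I .
\end{equation}
For skew-symmetric \(A\), put \(\omega=\sum_{j<k}A_{jk}\theta_j\theta_k\). The
Pfaffian \(\pf(A_{S,S})\) is the coefficient of \(\theta_S\) in the finite sum
\(e^\omega=\sum_r\omega^r/r!\). We use Cayley's identity
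\(\pf(A_{S,S})^2=\det(A_{S,S})\), where the empty determinant is \(1\).

\paragraph{Computation.}
We use a RAM with \(O(\log(m/\eps))\)-bit words that can draw a uniform integer
from a given range. (Fair bits suffice: reducing random
\(O(\log(m/\eps))\)-bit integers modulo the size of the range adds total error
at most \(\eps/2\).) A balanced tree with subtree sizes and parent pointers
stores a list of length \(M\) in linear space. It supports binary search, rank,
selection, deletion, splitting, and concatenation in \(O(\log M)\) worst-case
time each \cite[\S6.2.3]{Knuth98}.

\section{Degree-Two Tours as Principal Minors}\label{sec:det}

Let \(H\) be a degree-two Eulerian digraph on \([n]\). Number its arcs
\(1,\dots,2n\) along a reference tour \(\pi\), and let \(a_v,b_v\) be the arcs
entering \(v\). The transition systems of \(H\) are the permutations
\(\pi\tau_S\) for \(S\subseteq[n]\), where
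\(\tau_S=\prod_{v\in S}(a_v\ b_v)\). Let \(\Omega\) consist of those \(S\) for
which \(\pi\tau_S\) is a tour.

\begin{lemma}[Determinantal representation]\label{lem:det}
The family \(\Omega\) is flat skew-determinantal.
\end{lemma}

\begin{proof}
Let \(e_1,\dots,e_{2n}\) be the standard basis of \(\R^{2n}\). Define the shift
\(N\) by \(Ne_j=e_{j+1}\) for \(j<2n\) and \(Ne_{2n}=0\). Then \(N\tau_S\) is the
permutation matrix of \(\pi\tau_S\) with the transition into arc \(1\) erased.
If \(S\in\Omega\), this matrix is nilpotent. Otherwise it fixes the indicator
vector of a circuit that avoids arc \(1\). Hence
\(\det(I-N\tau_S)=\mathbf 1[S\in\Omega]\).

Let \(R\) be the \(2n\times n\) matrix with columns \(e_{a_v}-e_{b_v}\), and let
\(R_S\) consist of the columns in \(S\), so that \(\tau_S=I-R_SR_S^\top\). Put
\(U=(I-N)^{-1}N=N+N^2+\cdots\) and \(A=I+R^\top UR\). From \(\det(I-N)=1\) and
the identity \(\det(I+XY)=\det(I+YX)\),
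\[
  \det(I-N\tau_S)=\det(I+UR_SR_S^\top)=\det(I+R_S^\top UR_S)=\det(A_{S,S}).
\]
Finally, \(U+U^\top=J-I\), where \(J\) is the all-ones matrix. Since \(JR=0\) and
\(R^\top R=2I\), we get \(A+A^\top=2I+R^\top(J-I)R=0\).
\end{proof}

\section{Mixing of the Flip--Repair Walk}\label{sec:mixing}

Fix \(\Omega\) and \(A\) satisfying \eqref{eq:flat}, and let
\(\psi=e^\omega/\sqrt{|\Omega|}\). By Cayley's identity,
\(\psi(S)=\pm|\Omega|^{-1/2}\) on \(\Omega\) and \(\psi(S)=0\) elsewhere. We
construct a quadratic form that vanishes at \(\psi\), diagonalize it, and
compare it with \(\cE\).

\subsection{Excitation Coordinates}

Put \(c_i=\theta_i+\partial_i\) and \(d_i=\theta_i-\partial_i\). Both are signed
permutation matrices that flip coordinate \(i\):
\begin{equation}\label{eq:flip}
  |(c_ih)(Y)|=|(d_ih)(Y)|=|h(Y\symdiff\{i\})| .
\end{equation}
The matrix \(c_i\) is symmetric and \(d_i\) is skew-symmetric. By \eqref{eq:car},
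\begin{equation}\label{eq:clifford}
  c_i^2=I,\qquad c_ic_j=-c_jc_i\quad(i\ne j),\qquad
  c_id_j=-d_jc_i\quad(\text{all }i,j).
\end{equation}
On \(\psi\), the two families of flips differ by an orthogonal matrix.

\begin{lemma}[Cayley transform]\label{lem:cayley}
There is an orthogonal \(n\times n\) matrix \(Q\) such that the operators
\(\tilde d_i=\sum_jQ_{ij}d_j\) satisfy \(\tilde d_i\psi=c_i\psi\) for all \(i\).
\end{lemma}

\begin{proof}
By \eqref{eq:car}, \(\partial_i\omega-\omega\partial_i=\sum_jA_{ij}\theta_j\) as
operators. The right side commutes with \(\omega\), and \(\partial_i1=0\), so
\(\partial_i(\omega^r)=r\sum_jA_{ij}\theta_j\omega^{r-1}\). Summing the
exponential series gives
\begin{equation}\label{eq:derivative}
  \partial_i\psi=\sum_jA_{ij}\theta_j\psi .
\end{equation}
Thus \(c_i\psi=\sum_j(I+A)_{ij}\theta_j\psi\) and
\(d_i\psi=\sum_j(I-A)_{ij}\theta_j\psi\). Take \(Q=(I+A)(I-A)^{-1}\). The inverse
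exists and \(Q\) is orthogonal because
\(\|(I\pm A)x\|^2=\|x\|^2+\|Ax\|^2\) for all \(x\in\R^n\).
\end{proof}

For \(T=\{i_1<\dots<i_r\}\), define the \emph{excitation}
\(\xi_T=c_{i_1}\cdots c_{i_r}\psi\). Its coordinates are a signed permutation of
those of \(\psi\). In particular, it is a unit vector.

\begin{lemma}[Excitation basis]\label{lem:basis}
The vectors \(\xi_T\), \(T\subseteq[n]\), are an orthonormal basis of \(\cH\),
and every \(h\in\cH\) satisfies
\[
  \sum_i\|(c_i-\tilde d_i)h\|^2=4\sum_T|T|\,\ip{h}{\xi_T}^2 .
\]
\end{lemma}

\begin{proof}
Let \(\Gamma_i=c_i\tilde d_i\). By \eqref{eq:clifford},
\(\Gamma_i^\top=-\tilde d_ic_i=\Gamma_i\), and \(\Gamma_i\) anticommutes with
\(c_i\) and commutes with every other \(c_j\). Lemma~\ref{lem:cayley} gives
\(\Gamma_i\psi=\psi\). Therefore \(\Gamma_i\xi_T=-\xi_T\) if \(i\in T\), and
\(\Gamma_i\xi_T=\xi_T\) if \(i\notin T\).

If \(i\in T\symdiff T'\), then \(\xi_T\) and \(\xi_{T'}\) are eigenvectors of the
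symmetric matrix \(\Gamma_i\) with different eigenvalues, so they are orthogonal.
There are \(2^n=\dim\cH\) excitations, so they form a basis. Finally,
\(c_i-\tilde d_i=c_i(I-\Gamma_i)\), whence
\(\|(c_i-\tilde d_i)h\|^2=4\sum_{T\ni i}\ip{h}{\xi_T}^2\). Sum over \(i\).
\end{proof}

\subsection{Energy versus Degree}

For \(f:\Omega\to\R\), write \(f\psi=\sum_{S\in\Omega}f(S)\psi(S)\theta_S\) and
\(\hat f(T)=\ip{f\psi}{\xi_T}\). Then \(\hat f(\varnothing)=\E[f]\) and
\(\|f\psi\|^2=\E[f^2]\), and \(|\psi(S)\xi_T(S)|\le1/|\Omega|\) for all \(S,T\).
Hence
\begin{equation}\label{eq:fourier}
  \Var(f)=\sum_{T\ne\varnothing}\hat f(T)^2,
  \qquad
  |\hat f(T)|\le\E|f| .
\end{equation}

\begin{lemma}[Degree comparison]\label{lem:comparison}
Every \(f:\Omega\to\R\) satisfies \(\sum_T|T|\,\hat f(T)^2\le n\,\cE(f)\).
\end{lemma}

\begin{proof}
Fix \(Y\subseteq[n]\) and put \(h=f\psi-f_Y\psi\). By Lemma~\ref{lem:cayley},
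\((c_i-\tilde d_i)(f\psi)=(c_i-\tilde d_i)h\). Define \(x,y\in\R^n\) by
\(x_i=(c_ih)(Y)\) and \(y_i=(d_ih)(Y)\). By \eqref{eq:flip},
\[
  \|x\|^2=\|y\|^2=\frac1{|\Omega|}\sum_{S\in\Star(Y)}(f(S)-f_Y)^2 .
\]
Since \(Q\) is orthogonal, the triangle inequality gives
\[
  \sum_i\bigl[(c_i-\tilde d_i)(f\psi)\bigr](Y)^2
  =\|x-Qy\|^2
  \le\frac4{|\Omega|}\sum_{S\in\Star(Y)}(f(S)-f_Y)^2 .
\]
Now sum over \(Y\). The left side becomes \(4\sum_T|T|\hat f(T)^2\) by
Lemma~\ref{lem:basis}, and the right side becomes \(4n\,\cE(f)\).
\end{proof}

\subsection{Variance Decay}

A density with large variance has most of its Fourier weight in high degrees, so
its variance falls quickly.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let \(f_t\) be the density of the walk at time \(t\), and let \(V_t=\Var(f_t)\).
For \(1\le k\le n\), let \(\beta_k\) count the sets \(T\) with \(0<|T|<k\). Then
\(\beta_1=0\), and \(\beta_k\le n^{k-1}\) because each such set is the image of a
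map \([k-1]\to[n]\). Since \(\E|f_t|=1\), Lemma~\ref{lem:comparison} and
\eqref{eq:fourier} give
\[
  n\,\cE(f_t)\ge k\sum_{|T|\ge k}\hat f_t(T)^2\ge k(V_t-\beta_k).
\]
With \eqref{eq:decay}, this yields \(V_{t+1}-\beta_k\le(1-k/n)(V_t-\beta_k)\).
Iterating,
\begin{equation}\label{eq:nash}
  V_{t+s}\le\beta_k+e^{-ks/n}V_t\qquad\text{for all }s,t\ge0 .
\end{equation}

At the start, \(V_0<|\Omega|\le2^n\le2n^n\). By \eqref{eq:nash}, a bound
\(V_t\le2n^k\) improves to \(2n^{k-1}\) after \(\lceil(n/k)\ln(2n)\rceil\) steps.
Applying this for \(k=n,n-1,\dots,2\) brings the variance to at most \(2n\). By
\eqref{eq:nash} with \(k=1\), it is at most \(\eps^2\) after
\(\lceil n\ln(2n/\eps^2)\rceil\) or more further steps. The total variation
distance is then \(\frac12\E|f_t-1|\le\frac12\sqrt{V_t}\le\eps\). The number of
steps needed is at most
\[
  n+n\ln(2n)\sum_{k=1}^n\frac1k+2n\ln(1/\eps)
  \le n\bigl[1+(1+\ln n)^2+2\ln(1/\eps)\bigr]. \qedhere
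\]
\end{proof}

\section{Implementing the Walk}\label{sec:data}

Let \(H\) have degree two and \(M=2n\) arcs. The \emph{mate} \(\bar g\) of an arc
\(g\) is the other arc with the same head. We store the current tour as a linear
list of arcs, starting anywhere.

\begin{lemma}[Repair criterion]\label{lem:repair}
Suppose the first flipped vertex has incoming arcs \(a\) and \(b\), with \(a\)
listed first. Let \(X\) be the segment of the list after \(a\), up to and
including \(b\). The repairing vertices correspond bijectively to the arcs
\(g\notin X\) with \(\bar g\in X\). For such a \(g\), write \(X=X_1X_2\) with
\(X_1\) ending in \(\bar g\). The repaired tour is obtained by removing \(X\) and
inserting \(X_2X_1\) right after \(g\).
\end{lemma}

\begin{proof}
The first flip closes \(X\) into one circuit and the remaining arcs into another.
A second flip gives a tour exactly when it exchanges the successors of an arc
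\(g\notin X\) and an arc \(\bar g\in X\). The new tour then leaves \(g\), goes
once around the circuit \(X\) ending with \(\bar g\), and resumes the other
circuit. The choice \(g=a\) undoes the first flip.
\end{proof}

So a step cuts the list after \(a,b,g,\bar g\) and permutes the resulting pieces,
of which there are at most five.

\begin{lemma}[Cost of a step]\label{lem:data}
Given an initial tour, \(t\) steps of the walk can be simulated in
\(O((M+t\sqrt M)\log M)\) time and \(O(M)\) space.
\end{lemma}

\begin{proof}
Let \(B=\lceil\sqrt M\rceil\), and divide the list into at most \(B\) consecutive
\emph{chunks} of at most \(B\) arcs each. Every arc stores its chunk and its index
there, and every chunk stores its starting position. The position of an arc is
thus available in constant time. For each chunk \(C\), a balanced tree \(L_C\)
holds the mates of the arcs of \(C\), sorted by position. The tree does not store
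positions; a search looks them up. Building all this takes \(O(M\log M)\) time
and \(O(M)\) space.

To \emph{cut} after an arc, split its chunk at that point and build the two new
trees by sorting. This takes \(O(B\log M)\) time and affects no other tree. A step
will make at most four cuts. We never merge chunks, but rebuild everything after
every \(B\) steps. So there are always at most \(5B\) chunks, and rebuilding costs
\(O(B\log M)\) per step on average.

\emph{Sampling the repair.} Pick a uniform vertex and cut after \(a\) and \(b\),
so that \(X\) is a union of chunks. The arcs \(g\) of Lemma~\ref{lem:repair} are
the members of the disjoint lists \(L_C\), \(C\subseteq X\), that lie outside
\(X\). In each \(L_C\) they form a prefix and a suffix, whose lengths are found by
two searches. Add up these lengths, draw a uniform index, and select the
corresponding arc \(g\).

\emph{Updating the tour.} Cut after \(g\) and \(\bar g\). The pieces to be
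permuted are now unions of chunks, and the order inside each piece will not
change. Using the old positions, split every \(L_C\) into its at most five parts,
one for each piece, and concatenate the parts in the new order. Then reorder the
chunks and recompute their starting positions.

Apart from the cuts, a step makes \(O(1)\) tree operations per chunk, so it takes
\(O(B\log M)\) time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Find a tour by Hierholzer's algorithm and run the walk from it. By
Lemma~\ref{lem:det} and Theorem~\ref{thm:mixing},
\(O(M[\log^2M+\log(1/\eps)])\) steps suffice. Apply Lemma~\ref{lem:data}.
\end{proof}

\section{An Exact Degree-Reduction Gadget}\label{sec:gadget}

Let \(v\) be a vertex of degree \(2k\ge4\) in an Eulerian digraph \(G\). To
\emph{halve} \(v\), replace it by vertices \(w_1,\dots,w_k,u_0,u_1\), as in
Figure~\ref{fig:halving}. Move the heads of the arcs entering \(v\) to the
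\(w_i\), two to each. Move the tails of the arcs leaving \(v\) to \(u_0\) and
\(u_1\), \(k\) to each. A loop at \(v\) has both ends moved. Finally, add the
\(2k\) \emph{new arcs} \(w_i\to u_j\). In the resulting graph \(G'\), each \(w_i\)
has degree two and each \(u_j\) has degree \(k\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Latex,
  vert/.style={circle,draw,minimum size=7mm,inner sep=0pt,font=\small}]
  \node[vert] (v) at (0,0) {\(v\)};
  \foreach \y in {-1.4,-1,-0.6,-0.2,0.2,0.6,1,1.4}{
    \draw[->] (-1.6,\y) -- (v);
    \draw[->] (v) -- (1.6,\y);}
  \node at (2.7,0) {\(\Longrightarrow\)};
  \node[vert] (u0) at (7.4,0.8) {\(u_0\)};
  \node[vert] (u1) at (7.4,-0.8) {\(u_1\)};
  \foreach \i/\y in {1/1.35,2/0.45,3/-0.45,4/-1.35}{
    \node[vert] (w\i) at (5,\y) {\(w_{\i}\)};
    \draw[->] (3.8,\y+0.2) -- (w\i);
    \draw[->] (3.8,\y-0.2) -- (w\i);
    \draw[->,dashed] (w\i) -- (u0);
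    \draw[->,dashed] (w\i) -- (u1);}
  \foreach \y in {0.2,0.6,1,1.4}{
    \draw[->] (u0) -- (8.8,\y);
    \draw[->] (u1) -- (8.8,-\y);}
\end{tikzpicture}
\caption{Halving a vertex of degree eight. The new arcs are dashed.}
\label{fig:halving}
\end{figure}

An \emph{excursion} is a trail in \(G\) from \(v\) to \(v\) with no visit to \(v\)
in between. A \emph{decomposition} is an unordered set of \(2k\) excursions that
together use each arc of \(G\) once. A tour of \(G\) is the same thing as a
decomposition with a cyclic order on its members. In \(G'\), each excursion runs
from some \(u_j\) to some \(w_i\), and a tour alternates between excursions and new
arcs. So a tour of \(G'\) also determines a decomposition.

\begin{lemma}[Halving]\label{lem:halving}
The graph \(G'\) is Eulerian. Arranging the excursions of a uniform tour of \(G'\)
in an independent uniform cyclic order gives a uniform tour of \(G\).
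\end{lemma}

\begin{proof}
Every decomposition has \((2k-1)!\) cyclic orders. It therefore suffices to show
that every decomposition \(\cX\) comes from the same positive number of tours of
\(G'\).

Replace each excursion of \(\cX\) in \(G'\) by a single arc. This gives an Eulerian
digraph \(K\) on \(\{w_1,\dots,w_k,u_0,u_1\}\), whose tours correspond bijectively
to the tours of \(G'\) with decomposition \(\cX\). In \(K\), each \(w_i\) has one arc
to \(u_0\) and one to \(u_1\), and every arc leaving \(u_0\) or \(u_1\) ends at some
\(w_i\).

Count the arborescences of \(K\) rooted at \(u_0\). The only cycles to avoid have
the form \(u_1\to w_i\to u_1\). So \(u_1\) may choose any of its \(k\) arcs, the
head of that arc must point to \(u_0\), and the other \(k-1\) vertices \(w_i\)
choose freely. By the BEST theorem,
\[
  |\ET(K)|=k\,2^{k-1}\bigl((k-1)!\bigr)^2,
\]
which does not depend on \(\cX\).
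\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
First add loops to raise the degree of each vertex \(v\) to a power of two \(D_v\)
with \(2\le D_v\le2\deg(v)\). A loop added at a vertex of current degree \(D\) can
be inserted into every tour in exactly \(D\) ways. Hence deleting the added loops
from a uniform tour leaves a uniform tour.

Next halve vertices until all degrees are two, and call the result \(H\). The
vertex \(v\) needs \(\log_2D_v-1\) rounds of halving, each of which adds \(D_v\)
arcs in total. So \(H\) has
\[
  M=\sum_vD_v\log_2D_v\le2m\log_2(2m)
\]
arcs. For each halving, record the new arcs and the arcs that entered the halved
vertex. The construction takes \(O(M)\) time and space.

Given a tour of \(H\), store it in a balanced tree and undo the halvings in reverse
order. To undo the halving of a vertex \(v\) of degree \(2k\), delete its \(2k\) new
arcs and rotate the list so that it ends with an arc entering \(v\). Split the list
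after each arc entering \(v\), and concatenate the \(2k\) excursions in a fresh
uniformly random order. By Lemma~\ref{lem:halving}, this takes a uniform tour to a
uniform tour. It uses \(O(1)\) tree operations per deleted arc, so the total time is
\(O(M\log M)\). Finish by deleting the added loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \(m\ge2\). Build \(H\) as in Theorem~\ref{thm:reduction}, sample a
tour of \(H\) to accuracy \(\eps\) by Theorem~\ref{thm:two}, and apply the map to
\(\ET(G)\). This map sends uniform to uniform, and no randomized map increases total
variation distance, so the output has error at most \(\eps\). Since
\(M=O(m\log m)\), the space used is \(O(m\log m)\) and the time is
\[
  O\bigl(m^{3/2}\log^{5/2}m\,[\log^2m+\log(1/\eps)]\bigr). \qedhere
\]
\end{proof}

\end{document}
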